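\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf U}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bomega}{{\boldsymbol\omega}}
\newcommand{\bvpi}{{\boldsymbol\varpi}}
\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Blocks for quantum affine algebras]{A uniform proof of the block
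decomposition for finite--dimensional representations of quantum affine
algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper is concerned with the blocks of the category $\cC_q$ of
finite--dimensional representations of the quantum loop algebra $\bu$ of a
simple Lie algebra $\g$. Chari and Moura \cite{CM} showed that, whenever $q$
is not a root of unity, the blocks are indexed by the quotient
$\Xi_q=\cP_q/\cQ_q$ of the $\ell$--weight lattice by the $\ell$--root lattice.
We give a short proof of their theorem, for all $\g$ and all such $q$, in
which the type of $\g$ plays no role. It takes from the literature only the
two standard presentations of $\bu$ and the basic facts on Drinfeld
polynomials. These are stated in Section 1.

The blocks were first determined by Etingof and Moura \cite{EM}, for $|q|<1$,
in terms of the $\mathcal R$--matrix. Their argument combines the cyclicity
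theorem of \cite{C}, \cite{K} for tensor products of fundamental modules with
an analysis of each type, partly by computer, and they asked for a uniform
proof. The proof in \cite{CM} does without the $\mathcal R$--matrix. To
separate the cosets of $\cQ_q$, it uses the cone theorem of \cite{FM} and the
structure of Weyl modules, which depends on \cite{BN}. To link the modules
within one coset, it uses the cyclicity theorem, Dorey's rule, and a
presentation of $\Xi_q$ computed type by type. The treatment of roots of unity
in \cite{JM} obtains the linking from \cite{CM} by specialization. In
\cite{KKOP}, which covers the twisted algebras as well, the blocks are indexed
by a lattice built from $\mathcal R$--matrices, whose structure is found case
by case from their denominators. A related decomposition for shifted Yangians
appears in \cite{KLLPW}. None of these results is used below.

Our argument runs as follows. In Section 2 we observe that the Drinfeld
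generators change an $\ell$--weight by an $\ell$--simple root. This is known
from \cite{MY}, \cite{Y}, and it shows at once that $\cC_q$ splits according
to the cosets of $\cQ_q$. What remains, and what required the case analysis,
is to show that the category splits no further.

Section 3 contains the two facts needed for this. The first is that a tensor
product of $\ell$--highest weight modules has the same constituents as some
$\ell$--highest weight module. This is due to Hernandez \cite{H2}, who used a
deformed Drinfeld coproduct. We prove it directly from the coproduct of the
Chevalley generators, and use it in place of the cyclicity theorem. The second
is a rank one computation, which finds each $\ell$--simple root as the ratio
of the highest weights of two constituents of a tensor product.

In Section 4 we consider linking which persists after multiplication by an
arbitrary dominant $\ell$--weight. This is a congruence on the monoid
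$\cP_q^+$, and the existence of duals makes the quotient a group. We may
therefore check the relations $\balpha_{i,a}=1$ one at a time, and this is the
rank one computation. In particular, no other presentation of $\Xi_q$ is
needed. The cone property of $\ell$--highest weight modules is obtained along
the way; we do not discuss the remaining results of \cite{CM}.

\section{Preliminaries}

This section fixes the notation and records everything that will be quoted.

\subsection{}\label{alg}
Let $\g$ be a complex finite--dimensional simple Lie algebra with Cartan
matrix $(a_{ij})_{i,j\in I}$, simple roots $\alpha_i$, fundamental weights
$\omega_i$ and weight lattice $P$. We write $\mu\le\lambda$ if $\lambda-\mu$
is a sum of simple roots. Let $d_i$ be the coprime positive integers for which
$(d_ia_{ij})$ is symmetric. Fix $q\in\bc^\times$, not a root of unity, and put
$q_i=q^{d_i}$ and $[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$.

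The algebra $\bu$ has generators $x^\pm_{i,r}$ ($r\in\bz$), $h_{i,r}$
($0\ne r\in\bz$) and $K_i^{\pm1}$, for $i\in I$. Of its defining relations,
listed in \cite[Section 1]{CM}, we need the following. The $K_i^{\pm1}$ and
$h_{i,r}$ generate a commutative subalgebra $\bu(0)$, and
\begin{gather}
K_ix^\pm_{j,s}K_i^{-1}=q_i^{\pm a_{ij}}x^\pm_{j,s},\qquad
[h_{i,r},x^\pm_{j,s}]=\pm\frac{[ra_{ij}]_i}{r}\,x^\pm_{j,r+s},\label{hx}\\
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\,
\frac{\psi^+_{i,r+s}-\psi^-_{i,r+s}}{q_i-q_i^{-1}},\label{xx}
\end{gather}
where
\[
\psi_i^\pm(u)=\sum_{m\in\bz}\psi^\pm_{i,m}u^{m}=K_i^{\pm1}
\exp\Big(\pm(q_i-q_i^{-1})\sum_{r>0}h_{i,\pm r}u^{\pm r}\Big).
\]
These relations give $\bu=\bu(-)\bu(0)\bu(+)$, where $\bu(\pm)$ is the
subalgebra generated by the $x^\pm_{i,r}$.

\subsection{}\label{beck}
Let $\hat I=I\sqcup\{0\}$. We shall also use the Chevalley generators
\cite{B}; see \cite[Section 2]{HJ} for a summary.

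\begin{thm}
The algebra $\bu$ is generated by elements $e_i,f_i,K_i^{\pm1}$,
$i\in\hat I$, where $K_0$ is a monomial in the $K_j^{-1}$, $j\in I$, and
conjugation by any $K_j$ rescales each $e_i$ and $f_i$. Moreover:
\begin{enumerate}
\item[(i)] $\bu$ is $\bz$--graded by $\deg e_i=1$, $\deg f_i=-1$,
$\deg K_i=0$.
\item[(ii)] $\bu$ is a Hopf algebra with bijective antipode, and
\[
\Delta(e_i)=e_i\otimes1+K_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes K_i^{-1}+1\otimes f_i,\qquad
\Delta(K_i)=K_i\otimes K_i.
\]
\item[(iii)] The element $x^-_{j,s}$ lies in the subalgebra generated by the
$e_i,K_i^{\pm1}$ if $s>0$, and in the subalgebra generated by the
$f_i,K_i^{\pm1}$ if $s\le0$.\hfill\qedsymbol
\end{enumerate}
\end{thm}

Part (iii) comes from the construction of $x^-_{j,s}$ as a root vector for the
affine root $s\delta-\alpha_j$, which is positive for $s>0$ and negative for
$s\le0$.

\subsection{}\label{lattice}
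For $j\in I$ and $a\in\bc^\times$, let $\bomega_{j,a}$ be the $I$--tuple of
polynomials having $1-au$ in position $j$ and $1$ elsewhere. Under
componentwise multiplication these tuples freely generate an abelian group
$\cP_q$, the $\ell$--weight lattice. The monoid $\cP_q^+$ which they generate
consists of all tuples of polynomials with constant term $1$. Define a
homomorphism $\wt:\cP_q\to P$ by $\wt\bomega_{j,a}=\omega_j$.

It is convenient to replace $h_{i,r}$ by $p_{i,r}=rq^rh_{i,r}/[r]_i$. Define
homomorphisms $\bvpi\mapsto\bvpi(p_{i,r})$ from $\cP_q$ to $(\bc,+)$ by
\[
\bomega_{j,a}(p_{i,r})=\delta_{ij}a^r .
\]
The $i$th entry of $\bvpi$ is then $\exp(-\sum_{r>0}\bvpi(p_{i,r})u^r/r)$, so
these numbers determine $\bvpi$. This is the normalization used in \cite{CM}.

The $\ell$--simple roots of \cite{CM}, which up to a shift of $a$ are the
elements $A_{j,a}$ of \cite{FR}, are
\begin{equation}\label{root}
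\balpha_{j,a}=\bomega_{j,a}\,\bomega_{j,aq_j^2}\,
\prod_{i\ne j}\ \prod_{0\le k<-a_{ij}}
\big(\bomega_{i,\,aq_jq_i^{a_{ij}+1+2k}}\big)^{-1}.
\end{equation}
We have $\wt\balpha_{j,a}=\alpha_j$, and summing a geometric progression gives
\begin{equation}\label{rootp}
\balpha_{j,a}(p_{i,r})=\frac{[ra_{ij}]_i}{[r]_i}\,(aq_j)^r .
\end{equation}
Let $\cQ_q$ be the group generated by the $\balpha_{j,a}$, let $\cQ_q^-$ be
the monoid generated by their inverses, and put $\Xi_q=\cP_q/\cQ_q$.

\subsection{}\label{cat}
For a $\bu$--module $V$ and $\mu=\sum_i\mu_i\omega_i\in P$, let $V_\mu$ be the
subspace on which each $K_i$, $i\in I$, acts by $q_i^{\mu_i}$. The category
$\cC_q$ consists of the finite--dimensional modules which are the sum of their
weight spaces $V_\mu$. We write $[V]$ for the class of $V$ in its Grothendieck
ring, and call the composition factors of $V$ its constituents. For
$V\in\cC_q$ and $\bvpi\in\cP_q$, put
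\[
V_\bvpi=\{v\in V_{\wt\bvpi}:\ (p_{i,r}-\bvpi(p_{i,r}))^{\dim V}v=0
\ \text{ for all } i,r\}.
\]
These are generalized eigenspaces for distinct characters of $\bu(0)$. Hence
their sum is direct, and $V\mapsto V_\bvpi$ is an exact functor.

\subsection{}\label{class}
A non--zero vector $v\in V_{\wt\bomega}$ is an $\ell$--highest weight vector
of weight $\bomega$ if $x^+_{i,r}v=0$ and $p_{i,r}v=\bomega(p_{i,r})v$ for all
$i,r$. If $v$ generates $V$, then $V$ is called an $\ell$--highest weight
module of highest weight $\bomega$. In that case $V=\bu(-)v$, so all weights
of $V$ are $\le\wt\bomega$ and $V_{\wt\bomega}=\bc v$. In particular, $V$ is
indecomposable and has a unique irreducible quotient.

For the next theorem see \cite[Section 12.2]{CP1} and
\cite[Section 3]{CP2}; it is recalled, for any $q$ not a root of unity, in
\cite[Section 3]{HJ}.

\begin{thm}\hfill
\begin{enumerate}
\item[(i)] For each $\bomega\in\cP_q^+$ there is, up to isomorphism, a unique
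irreducible $\ell$--highest weight module $V(\bomega)\in\cC_q$ of highest
weight $\bomega$. Every irreducible object of $\cC_q$ is isomorphic to exactly
one $V(\bomega)$.
\item[(ii)] In $V(\bomega)\otimes V(\bpi)$, the tensor product of the
$\ell$--highest weight vectors is an $\ell$--highest weight vector of weight
$\bomega\bpi$. In particular, $V(\bomega\bpi)$ is a
constituent.\hfill\qedsymbol
\end{enumerate}
\end{thm}

\section{The action of the Drinfeld generators on $\ell$--weight spaces}

The results of this section come from one observation: on a
finite--dimensional module, the shift $x^\pm_{j,s}\mapsto x^\pm_{j,s+1}$ is a
well--defined invertible linear map.

\subsection{}\label{shift}
Part (i) of the following lemma appears in the proof of
\cite[Proposition 3.5]{HJ}. For part (ii), compare \cite[Section 3.2]{MY} and
\cite{Y}.

\begin{lem}
Let $V\in\cC_q$, and fix $j\in I$ and a sign. Let $\xi_s$ be the operator by
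which $x^\pm_{j,s}$ acts on $V$, and let $X\subset\operatorname{End}_\bc V$ be
the span of the $\xi_s$, $s\in\bz$.
\begin{enumerate}
\item[(i)] Each of the sets $\{\xi_s:s>0\}$ and $\{\xi_s:s\le0\}$ spans $X$.
\item[(ii)] For all $\bvpi\in\cP_q$ we have
$XV_\bvpi\subset\sum_{a\in\bc^\times}V_{\bvpi\balpha_{j,a}^{\pm1}}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{hx}, the operator $t=\pm[2]_j^{-1}\ad h_{j,1}$ sends $\xi_s$ to
$\xi_{s+1}$. It therefore maps the finite--dimensional space $X$ onto itself,
and so is invertible on $X$. By the Cayley--Hamilton theorem, each of $t$ and
$t^{-1}$ is a polynomial in the other. This proves (i).

Again by \eqref{hx}, we have on $X$
\[
\ad p_{i,r}=\pm\frac{[ra_{ij}]_i}{[r]_i}\,(qt)^r .
\]
To prove (ii) it is enough to consider a generalized eigenvector $\xi\in X$ of
$qt$. Write its eigenvalue as $aq_j$, with $a\in\bc^\times$. By \eqref{rootp},
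$\xi$ is a generalized eigenvector of $\ad p_{i,r}$ with eigenvalue
$\beta=\pm\balpha_{j,a}(p_{i,r})$. For $v\in V_\bvpi$ and
$\gamma=\bvpi(p_{i,r})$, the vector
\[
(p_{i,r}-\beta-\gamma)^N\xi v=\sum_{k=0}^N\binom Nk
\big((\ad p_{i,r}-\beta)^k\xi\big)(p_{i,r}-\gamma)^{N-k}v
\]
vanishes for large $N$. Since $\xi v$ has weight $\wt\bvpi\pm\alpha_j$, it
lies in $V_{\bvpi\balpha_{j,a}^{\pm1}}$.
\end{proof}

\subsection{}\label{cone}
Part (ii) below is the cone property of \cite{FM}, in the general form given
in \cite[Section 6]{CM}.

\begin{cor}
Let $V\in\cC_q$ be generated by an $\ell$--highest weight vector $v$ of weight
$\bomega$.
\begin{enumerate}
\item[(i)] The vectors obtained from $v$ by applying monomials in the $e_i$,
$i\in\hat I$, span $V$. The same holds for monomials in the $f_i$,
$i\in\hat I$.
\item[(ii)] We have $V=\bigoplus_{\bvpi\in\bomega\cQ_q^-}V_\bvpi$.
\end{enumerate}
\end{cor}

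\begin{proof}
The vectors $x^-_{j_1,s_1}\cdots x^-_{j_k,s_k}v$ span $V$, so (ii) follows
from Lemma \ref{shift}(ii). By Lemma \ref{shift}(i), they still span if we
require all $s_m>0$, or all $s_m\le0$. Now (i) follows from Theorem
\ref{beck}(iii), since the $K_i^{\pm1}$ contribute only scalars.
\end{proof}

\section{On the constituents of tensor products}

\subsection{}\label{fusion}
A tensor product of $\ell$--highest weight modules need not be generated by
its vector of highest weight. We show that this can be repaired without
changing the constituents.

\begin{prop}
Let $V,W\in\cC_q$ be $\ell$--highest weight modules of highest weights
$\bomega,\bpi$. There exists an $\ell$--highest weight module $V*W\in\cC_q$ of
highest weight $\bomega\bpi$ such that $[V*W]=[V\otimes W]$.
\end{prop}

\begin{proof}
Let $v,w$ be the $\ell$--highest weight vectors and let $R=\bc[z,z^{-1}]$.
Using Theorem \ref{beck}(i), make $W\otimes R$ into a $\bu$--module by letting
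an element $x$ of degree $k$ act as $z^kx$. Then $\bu$ acts $R$--linearly on
$M=V\otimes(W\otimes R)$, and $M/(z-1)M=V\otimes W$. Put
\[
L=R\,\bu(v\otimes w)\subset M,\qquad V*W=L/(z-1)L .
\]

We claim that $T=M/L$ is finite--dimensional. By Theorem \ref{beck}(ii), the
operators $e_i$ and $zf_i$ act on $M$ as
\[
e_i\otimes1+z\,(K_i\otimes e_i),\qquad
1\otimes f_i+z\,(f_i\otimes K_i^{-1}).
\]
Thus they preserve $M'=V\otimes W\otimes\bc[z]$, and induce $e_i\otimes1$ and
$1\otimes f_i$ on the vector space $M'/zM'=V\otimes W$. The image of
$L\cap M'$ in this space contains $v\otimes w$ and is stable under the induced
operators, so by Corollary \ref{cone}(i) it is the whole space. Lift a basis
of $V\otimes W$ to $L\cap M'$. The matrix expressing the lifts in terms of
that basis has determinant $D\in\bc[z]$ with $D(0)=1$. By Cramer's rule
$DM\subset L$, and the claim follows.

Multiplication by $z-1$ is injective on $M$. Applying it to
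$0\to L\to M\to T\to0$, we get from the snake lemma an exact sequence of
$\bu$--modules
\[
0\to\ker(z-1)|_T\to V*W\to V\otimes W\to T/(z-1)T\to0 .
\]
The two outer terms both have class $[T]-[(z-1)T]$. Hence $V*W\in\cC_q$ and
$[V*W]=[V\otimes W]$.

In particular, $V*W$ has the same weight multiplicities as $V\otimes W$. Its
generator, the class of $v\otimes w$, therefore spans the highest weight
space. So this vector is killed by the $x^+_{i,r}$ and is an eigenvector for
$\bu(0)$. Its image under $V*W\to V\otimes W\to V(\bomega)\otimes V(\bpi)$ is
the tensor product of the $\ell$--highest weight vectors, and Theorem
\ref{class}(ii) shows that the eigenvalues are given by $\bomega\bpi$.
\end{proof}

\begin{rem}
The statement, and the idea of specializing the lattice generated by
$v\otimes w$, are those of the fusion product of \cite{H2}; see also
\cite[Theorem 5.4]{H3}. The claim about $T$ is a weak form of the generic
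irreducibility of tensor products (cf.\ \cite{KS}), for which degenerating the
spectral parameter is a familiar device. The comparison of the two lattices
$L$ and $M$ is the usual one from Brauer's modular theory.
\end{rem}

\subsection{}\label{rankone}
By \eqref{root}, the element
$\bomega_{i,a}\bomega_{i,aq_i^2}\balpha_{i,a}^{-1}$ lies in $\cP_q^+$. The
next lemma is a small part of the first relation of the $T$--system \cite{N},
\cite{H1}. It can be read off from a single weight space.

\begin{lem}
The module $V(\bomega_{i,a}\bomega_{i,aq_i^2}\balpha_{i,a}^{-1})$ is a
constituent of $V(\bomega_{i,a})\otimes V(\bomega_{i,aq_i^2})$.
\end{lem}

\begin{proof}
Put $\bomega=\bomega_{i,a}\bomega_{i,aq_i^2}$ and $\mu=2\omega_i-\alpha_i$. We
first show that $\dim V(\bomega)_\mu\le1$. On the $\ell$--highest weight
vector $v\in V(\bomega)$, the element $h_{i,r}$ acts by $[2r]_ib^r/r$, where
$b=aq_iq^{-1}$. Setting $c=q_i^2b$, we find that $\psi_i^\pm(u)$ acts on $v$
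by
\[
q_i^{\pm2}\,\frac{1-q_i^{\mp2}(bu)^{\pm1}}{1-q_i^{\pm2}(bu)^{\pm1}}
=q_i^{\pm2}\pm(q_i^2-q_i^{-2})\sum_{m>0}(cu)^{\pm m}.
\]
Hence \eqref{xx} gives $x^+_{j,r}x^-_{i,s}v=\delta_{ij}[2]_i\,c^{r+s}v$ for
all $j\in I$ and $r,s\in\bz$. It follows that $x^-_{i,s}v-c^sx^-_{i,0}v$ is
killed by every $x^+_{j,r}$. The submodule generated by this vector has all
its weights $\le\mu$, so it is proper, and therefore zero. Since the
$x^-_{i,s}v$ span $V(\bomega)_\mu$, we get $\dim V(\bomega)_\mu\le1$.

Now let $V=V(\bomega_{i,a})*V(\bomega_{i,aq_i^2})$. In each of the two
factors, $x^+_{i,0}x^-_{i,0}$ fixes the $\ell$--highest weight vector, so
$\omega_i-\alpha_i$ is a weight. Thus $\dim V_\mu\ge2$, and the kernel of
$V\to V(\bomega)$ has a constituent $V(\bnu)$ with $V(\bnu)_\mu\ne0$. We have
$\mu\le\wt\bnu<2\omega_i$, and so $\wt\bnu=\mu$. Since $V_\bnu\ne0$, Corollary
\ref{cone}(ii) forces $\bnu=\bomega\balpha_{i,a'}^{-1}$ for some
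$a'\in\bc^\times$. The $i$th entry of $\bnu$ is
\[
\frac{(1-au)(1-aq_i^2u)}{(1-a'u)(1-a'q_i^2u)} .
\]
It is a polynomial, and hence equals $1$. Therefore
$a'(1+q_i^2)=a(1+q_i^2)$, and $a'=a$.
\end{proof}

\section{The blocks of $\cC_q$}

\subsection{}\label{link}
We use the terminology of \cite[Section 1]{EM}. Two indecomposable objects are
linked if every decomposition of $\cC_q$ as a direct sum of two abelian
subcategories places them in the same summand. This is an equivalence
relation, and a block consists of the direct sums of objects from one class.
An indecomposable module is linked to each of its constituents. In particular,
all constituents of an $\ell$--highest weight module are linked.

\subsection{}\label{main}
We can now state the theorem of Chari and Moura \cite[Section 7]{CM}.

\begin{defn}
A module $V\in\cC_q$ has elliptic character $\chi\in\Xi_q$ if $\bomega$ lies
in the coset $\chi$ for every constituent $V(\bomega)$ of $V$. Such modules
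form a full subcategory $\cC_\chi$.
\end{defn}

\begin{thm}
Let $\g$ be any complex finite--dimensional simple Lie algebra, and suppose
that $q\in\bc^\times$ is not a root of unity.
\begin{enumerate}
\item[(i)] We have $\cC_q=\bigoplus_{\chi\in\Xi_q}\cC_\chi$. In particular,
each indecomposable module has an elliptic character.
\item[(ii)] Irreducible modules with the same elliptic character are linked.
\item[(iii)] The assignment $\chi\mapsto\cC_\chi$ is a bijection from $\Xi_q$
to the set of blocks of $\cC_q$.
\end{enumerate}
\end{thm}

The proof occupies the remaining subsections.

\subsection{}
We start with (i). Let $V\in\cC_q$. Applying Corollary \ref{cone}(ii) to the
constituents of $V$ and counting dimensions, we see that
$V=\bigoplus_{\bvpi\in\cP_q}V_\bvpi$. By Lemma \ref{shift}(ii), the subspace
\[
V^\chi=\bigoplus_{\bvpi\in\chi}V_\bvpi
\]
is a submodule for each $\chi\in\Xi_q$. If $V(\bomega)$ is a constituent of
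$V^\chi$, then $(V^\chi)_\bomega\ne0$, and so $\bomega\in\chi$. Thus
$V=\bigoplus_\chi V^\chi$ with $V^\chi\in\cC_\chi$. Modules with different
elliptic characters have no common constituent, so there are no non--zero maps
between them. This proves (i).

\subsection{}\label{group}
For $\bomega,\bomega'\in\cP_q^+$, write $\bomega\approx\bomega'$ if
$V(\bpi\bomega)$ and $V(\bpi\bomega')$ are linked for every $\bpi\in\cP_q^+$.
This equivalence relation is compatible with multiplication by its definition,
so $G=\cP_q^+/{\approx}$ is a commutative monoid.

\begin{prop}\hfill
\begin{enumerate}
\item[(i)] If $V(\bnu)$ is a constituent of
$V(\bomega_1)\otimes V(\bomega_2)$, then $\bnu\approx\bomega_1\bomega_2$.
\item[(ii)] The monoid $G$ is a group.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bpi\in\cP_q^+$. By Proposition \ref{fusion}, the module
$V(\bpi)*(V(\bomega_1)*V(\bomega_2))$ is $\ell$--highest weight, with
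irreducible quotient $V(\bpi\bomega_1\bomega_2)$ and with class
$[V(\bpi)]\,[V(\bomega_1)\otimes V(\bomega_2)]$. Its constituents therefore
include those of $V(\bpi)\otimes V(\bnu)$, one of which is $V(\bpi\bnu)$.
Hence $V(\bpi\bnu)$ and $V(\bpi\bomega_1\bomega_2)$ are linked, which proves
(i).

The dual of $V(\bomega)$ is an irreducible object of $\cC_q$, say
$V(\bomega^*)$. The evaluation map shows that the trivial module $V(1)$ is a
quotient of $V(\bomega^*)\otimes V(\bomega)$. By (i) we have
$\bomega^*\bomega\approx1$, which proves (ii).
\end{proof}

\subsection{}
We now prove parts (ii) and (iii) of Theorem \ref{main}. Since $G$ is an
abelian group and $\cP_q$ is free abelian on the $\bomega_{i,a}$, the quotient
map $\cP_q^+\to G$ extends to a homomorphism $\varphi:\cP_q\to G$. Lemma
\ref{rankone} and Proposition \ref{group}(i) give
\[
\bomega_{i,a}\bomega_{i,aq_i^2}\balpha_{i,a}^{-1}\approx
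\bomega_{i,a}\bomega_{i,aq_i^2},
\]
that is, $\varphi(\balpha_{i,a})=1$. So $\varphi$ is trivial on $\cQ_q$. If
$\bomega,\bomega'\in\cP_q^+$ lie in the same coset of $\cQ_q$, it follows that
$\bomega\approx\bomega'$. Taking $\bpi=1$, we see that $V(\bomega)$ and
$V(\bomega')$ are linked. This proves (ii).

By (i) and (ii), the blocks are exactly the non--zero categories $\cC_\chi$.
It remains to check that every coset $\chi$ meets $\cP_q^+$. Write an element
of $\chi$ as $\bpi\bomega^{-1}$, with $\bpi,\bomega\in\cP_q^+$. As
$V(\bomega^*\bomega)$ is linked to $V(1)$, part (i) gives
$\bomega^*\bomega\in\cQ_q$. Hence $\bpi\bomega^*\in\chi\cap\cP_q^+$, and (iii)
follows.\hfill\qedsymbol

\end{document}
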